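\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HB}{\mathsf{HD}^{\square}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A sub-logarithmic threshold for the exact $(p,q)$-theorem for boxes}
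\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HB_d(p,q)$ be the largest piercing number of a finite family of axis-parallel boxes in $\R^d$ with the $(p,q)$-property. It is always at least $p-q+1$, and the question of when equality holds goes back to Hadwiger and Debrunner, Wegner, and Dol'nikov. The best previous result, by Keller and Smorodinsky, gives equality for $q\ge C_d\log^{d-1}p$.

We show that:
(i) For $d=2$, equality holds for $q\ge C(\log\log p)^2$.
(ii) For $d\ge3$, equality holds for $q\ge(\log p)^{1-\frac1d+o(1)}$.
(iii) For $d\ge3$, equality fails for $2\le q\le(\log p)^{1-\frac1{d-1}-o(1)}$.
Thus, from dimension three on, the threshold lies between two powers of $\log p$ with exponents strictly between $0$ and $1$.

We also prove that $p-q+1$ points suffice in every set system of bounded Helly number and bounded VC-dimension once $q\ge C\log p$, which is optimal up to the value of $C$. For balls in $\R^d$ they suffice for all $p$, once $q$ exceeds a constant depending on $d$.
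\end{abstract}

\section{Introduction}

\subsection{Background}

Throughout, $\F$ is a finite family of non-empty sets. Its \emph{piercing number} $\tau(\F)$ is the least number of points that together meet all members, and $\nu(\F)$ is the largest number of pairwise disjoint members. For $p\ge q\ge2$, the family has the \emph{$(p,q)$-property} if $|\F|\ge p$ and every $p$ members include $q$ with a common point.

This property cannot force $\tau(\F)<p-q+1$: take $q$ sets through one point, together with $p-q$ isolated sets. An \emph{exact $(p,q)$-theorem} states that, within a given class of sets, $p-q+1$ points are always enough.

Hadwiger and Debrunner \cite{HD57} proved such a theorem for convex sets in $\R^d$ when $q>\frac{d-1}{d}p+1$. Alon and Kleitman \cite{AK} showed that the piercing number is bounded for all $q\ge d+1$. Keller, Smorodinsky and Tardos \cite{KST} came within one point of the exact bound for $q\ge p^{\frac{d-1}{d}+\eps}$ and large $p$. Recently Keller \cite{K26} obtained the exact value for convex sets in a range beyond that of \cite{HD57}.

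For axis-parallel boxes the problem has its own history. Let $\HB_d(p,q)$ be the maximum of $\tau(\F)$ over families of compact axis-parallel boxes in $\R^d$ with the $(p,q)$-property. For rectangles, Hadwiger and Debrunner \cite{HDK} showed that $\HB_2(p,q)=p-q+1$ when $p\le2q-2$. Wegner \cite{W65} and Dol'nikov \cite{D72} extended this to $q>\sqrt{2p}$. The next improvement came about fifty years later, and it is still the result quoted in \cite{K26}.

\begin{theorem}[Keller and Smorodinsky \cite{KS}]\label{thm:KS}
$\HB_2(p,q)=p-q+1$ for $q\ge7\log p$, and $\HB_d(p,q)=p-q+1$ for $q>C_d\log^{d-1}p$.
\end{theorem}

Their method converts a bound $\tau\le f(\nu)\,\nu$ into an exact theorem for $q$ of order $f(p)$. For boxes, K\'arolyi's theorem \cite{Kar} supplies $f(\nu)=O(\log^{d-1}\nu)$. The method has two limits. First, it requires $f$ to grow at least logarithmically, so it cannot exploit the better bounds known for rectangles. Second, by a construction of Tomon \cite{Tom}, $f(\nu)$ must be $\Omega\big((\log\nu/\log\log\nu)^{d-2}\big)$. It has remained open whether the true range of the exact theorem is subject to either limit.

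\subsection{The exact range for boxes}

We show that it is subject to neither. Logarithms are in base $2$, and $O(\cdot)$ may hide dependence on $d$.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are constants $C_d,c_d>0$ such that, for $p\ge4$ and $2\le q\le p$:
\begin{enumerate}
\item[(a)] $\HB_2(p,q)=p-q+1$ if $q\ge C_2(\log\log p)^2$;
\item[(b)] $\HB_d(p,q)=p-q+1$ if $q\ge C_d(\log p)^{1-\frac1d}(\log\log p)^{\frac1d}$;
\item[(c)] $\HB_d(p,q)\ge p$ if $d\ge3$ and $q\le c_d\big(\log p/\log\log p\big)^{1-\frac1{d-1}}$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) improve Theorem~\ref{thm:KS} in every dimension. Part (c) shows that for $d\ge3$ the threshold is at least a power of $\log p$. For a fixed $d$ we do not determine the exponent exactly: it lies between $1-\frac1{d-1}$ and $1-\frac1d$.

The starting point is the bootstrapping idea of \cite{KST}. A subfamily that violates a local intersection property can be set aside, and the remaining sets then satisfy a new one.

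\begin{observation}[\cite{KST}]\label{obs}
Suppose that $\F$ has the $(p,q)$-property, and that $\cS\subset\F$ consists of $p'<p$ sets, no $q'<q$ of which have a common point. Then $\F\setminus\cS$ has the $(p-p',q-q'+1)$-property.
\end{observation}

Every use of this observation spends part of $q$, so it cannot be iterated many times when $q$ is small. We set aside a \emph{maximum} pairwise disjoint subfamily $\cS$. By Hall's theorem, the $|\cS|$ points needed for $\cS$ can pierce any second disjoint subfamily as well. The remaining sets therefore cost about half a point each, and this factor of two absorbs the errors of an approximate bound. For (b), the approximate bound comes from rounding a linear program on a tree of degree $2^{\Theta(q)}$. For (c), we extend Tomon's construction from disjoint subfamilies to subfamilies of bounded depth.

\subsection{Exact $(p,q)$-theorems for other families}

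The argument is not specific to boxes. We say that $\F$ has \emph{Helly number at most $h$} if every subfamily with empty intersection contains at most $h$ members with empty intersection.

\begin{theorem}\label{thm:general}
For all $h\ge2$ and $v\ge1$ there is a constant $C$ with the following property. Let $\F$ have the $(p,q)$-property, Helly number at most $h$, and VC-dimension at most $v$. Then $\tau(\F)\le p-q+1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $q\ge Cf$, where $f\ge1$ is such that $\tau(\G)\le f\cdot\nu(\G)$ for all $\G\subset\F$;
\item[(b)] $q\ge C\log p$.
\end{enumerate}
For $h=2$, part (a) holds with an absolute constant $C$ and no assumption on the VC-dimension.
\end{theorem}

Part (a) removes the logarithmic restriction from the transfer theorem of \cite{KS}. Part (b) covers, for example, all convex sets of bounded description complexity in $\R^d$. It is optimal up to the value of $C$ (see Section~\ref{sec:disc}).

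Balls and axis-parallel cubes satisfy $\tau=O(\nu)$, because the members meeting a smallest member can be pierced by $O(1)$ points. Hence part (a) gives:

\begin{corollary}
For every $d$ there is $q_d$ such that, for all $p\ge q\ge q_d$, every finite family of balls in $\R^d$ with the $(p,q)$-property can be pierced by $p-q+1$ points. The same holds for axis-parallel cubes.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:boot} contains the bootstrapping argument. In Section~\ref{sec:upper} we use it to prove Theorem~\ref{thm:general} and Theorem~\ref{thm:main}(a),(b). Theorem~\ref{thm:main}(c) is proved in Section~\ref{sec:lower}, and Section~\ref{sec:disc} is a discussion.

\section{From Approximate to Exact Bounds}\label{sec:boot}

The \emph{depth} $\dep(\G)$ of a family $\G$ is the largest number of members with a common point, and its \emph{excess} is $\ex(\G)=|\G|-\dep(\G)$. Adding a member never decreases the excess. A family has the $(p,q)$-property exactly when it has at least $p$ members and each subfamily of depth less than $q$ has fewer than $p$ members.

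The approximate bound that we need says that, apart from a shallow subfamily, few points suffice.

\begin{definition}
A family $\F$ is \emph{$(p,q,\eps)$-reducible} if the following holds for all $\cX\subset\F$ and all integers $m$ with $q-2\le m\le p$. If every subfamily of $\cX$ of depth at most $q-2$ has at most $m$ members, then there is $\cT\subset\cX$ with
\[
\dep(\cT)\le\eps q\qquad\text{and}\qquad\tau(\cX\setminus\cT)\le\eps m.
\]
\end{definition}

\begin{proposition}\label{prop:exact}
Let $\F$ have the $(p,q)$-property and Helly number at most $h$, where $h\ge2$, and suppose that $\F$ is $(p,q,\frac1{20h})$-reducible. Assume that either $h=2$ and $q$ exceeds an absolute constant, or $\F$ has VC-dimension at most $v$ and $q\ge q_0(h,v)$. Then $\tau(\F)\le p-q+1$.
\end{proposition}

We prove three lemmas first.

\begin{lemma}\label{lem:hall}
Let $\cS$ be a pairwise disjoint subfamily of $\F$ of maximum size, and let $\cY\subset\F\setminus\cS$. Then $\tau(\cS\cup\cY)\le|\cS|+\lfloor|\cY|/2\rfloor$.
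\end{lemma}

\begin{proof}
Remove intersecting pairs from $\cY$ as long as possible, spending one point on each pair. The remaining family $\cY'$ is pairwise disjoint. Any $j$ members of $\cY'$ together meet at least $j$ members of $\cS$, since otherwise an exchange would enlarge $\cS$. By Hall's theorem, each member of $\cY'$ can be matched to its own member of $\cS$ that it meets. So $|\cS|$ points pierce $\cS\cup\cY'$.
\end{proof}

The next lemma is a standard branching argument.

\begin{lemma}\label{lem:branch}
If $\cX$ has Helly number at most $h$ and $\ex(\cX)\ge j$, then some $\G\subset\cX$ has $\ex(\G)\ge j$ and $|\G|\le h+h^2+\dots+h^j$.
\end{lemma}

\begin{proof}
For $j=0$ take the empty family. For $j\ge1$, choose $\cN\subset\cX$ with empty intersection and $|\cN|\le h$. For each $A\in\cN$ we have $\ex(\cX\setminus\{A\})\ge j-1$. By induction there is $\G_A\subset\cX\setminus\{A\}$ with excess at least $j-1$ and at most $h+\dots+h^{j-1}$ members. Let $\G=\cN\cup\bigcup_A\G_A$. Every point misses some $A\in\cN$, and it also misses $j-1$ members of $\G_A$. Hence $\ex(\G)\ge j$.
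\end{proof}

For the third lemma we use standard facts on set systems of VC-dimension at most $v$ (see \cite[Chapter 10]{Mat}). The dual system has VC-dimension less than $2^{v+1}$. There are at most $(n+1)^v$ traces on any $n$ points. Every probability measure has a $\frac14$-net and a $\frac14$-approximation of size bounded in terms of $v$. The combination of minimax and approximations below is borrowed from Moran and Yehudayoff \cite{MY}.

\begin{lemma}\label{lem:absorb}
Let $\F=\cS\cup\cX$ have Helly number at most $h$, where $\cS$ is pairwise disjoint and $\cX$ has a common point. Suppose that any $q-1$ or fewer members of $\cX$ have a common point in $\bigcup\cS$. If $h=2$, or if $\F$ has VC-dimension at most $v$ and $q\ge q_0(h,v)$, then $\tau(\F)\le|\cS|$.
\end{lemma}

\begin{proof}
If $h=2$, assign each member of $\cX$ to a member $S\in\cS$ that it meets. The set $S$ and the sets assigned to it intersect pairwise, so one point pierces them all.

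Now consider the second case. If some $S\in\cS$ meets $\bigcap\cX$, we are done. Otherwise each $S\in\cS$ is disjoint from the intersection of some $\cN_S\subset\cX$ with $|\cN_S|\le h$. Let $y=y(v)$ bound the sizes of the nets and approximations mentioned above, for $\F$ and for its dual.

\emph{Claim.} If $\cS'\subset\cS$ and $h|\cS'|+y\le q-1$, then $U=\bigcup(\cS\setminus\cS')$ contains a non-empty multiset $Y$ of at most $y$ points such that each member of $\cX$ contains at least half of $Y$.

Any $y$ members of $\cX$ have a common point in $U$, as we see by adding the families $\cN_S$, $S\in\cS'$, to them. Consequently, for every probability measure on $\cX$, some point of $U$ lies in members of total measure at least $\frac34$. Indeed, otherwise a $\frac14$-net for the ranges $\{A\in\cX:x\notin A\}$, $x\in U$, would have no common point in $U$. By the minimax theorem, some finitely supported probability measure on $U$ gives measure at least $\frac34$ to each member of $\cX$. A $\frac14$-approximation of this measure proves the claim.

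Choose $r=r(v)$ with $(ry+1)^v<2^r$, and let $q_0=hry+y+1$. Apply the claim $r$ times to obtain $Y_1,\dots,Y_r$. At step $i$, let $\cS'$ consist of the members of $\cS$ that meet $Y_1\cup\dots\cup Y_{i-1}$. Pick one point of each $Y_i$, uniformly and independently. These points lie in distinct members of $\cS$.

A given member of $\cX$ misses all of them with probability at most $2^{-r}$. Since $\cX$ has fewer than $2^r$ traces on $\bigcup_iY_i$, some choice pierces $\cX$. Add one point in each of the other members of $\cS$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
We may assume that $q\ge3h^3+2$. First note that
\begin{equation}\label{eq:F}
\ex(\G)\le p-q\quad\text{for every }\G\subset\F\text{ with }\dep(\G)\le q-1.
\end{equation}
Indeed, since $\dep(\F)\ge q$, we can add members to $\G$ one at a time until its depth is exactly $q-1$. At that moment it has at most $p-1$ members.

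Let $\cS$ be a pairwise disjoint subfamily of maximum size, and put
\[
\cX=\F\setminus\cS,\qquad\delta=p-q+1-|\cS|.
\]
By \eqref{eq:F}, $\delta\ge0$. For $\G\subset\cX$ we have $\dep(\cS\cup\G)\le\dep(\G)+1$. So \eqref{eq:F} gives
\begin{equation}\label{eq:X}
\ex(\G)\le\delta\quad\text{for every }\G\subset\cX\text{ with }\dep(\G)\le q-2.
\end{equation}
This is Observation~\ref{obs} for $q'=2$, written in terms of the excess. Our goal is $\tau(\F)\le|\cS|+\delta$. By Lemma~\ref{lem:hall}, it is enough to find $\cY\subset\cX$ with
\begin{equation}\label{eq:goal}
\tau(\cX\setminus\cY)+\lfloor|\cY|/2\rfloor\le\delta.
\end{equation}

\medskip\noindent\textbf{Case 1: $\delta\ge q/(4h)$.}
By \eqref{eq:X}, every subfamily of $\cX$ of depth at most $q-2$ has at most $m=\delta+q-2$ members. Here $q-2\le m\le p$, $q\le4h\delta$ and $m\le5h\delta$. Reducibility gives $\cT\subset\cX$ with
\[
\dep(\cT)\le\frac q{20h}\le\frac\delta5,\qquad\tau(\cX\setminus\cT)\le\frac m{20h}\le\frac\delta4.
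\]
By \eqref{eq:X}, $|\cT|\le\frac65\delta$. So $\cY=\cT$ satisfies \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $3\le\delta<q/(4h)$.}
As long as possible, remove from $\cX$ a group of at most $h$ members with empty intersection. The union of $\delta+1$ such groups would have excess at least $\delta+1$ and at most $h(\delta+1)\le q-2$ members, contrary to \eqref{eq:X}. So the process removes a family $\G$ of at most $h\delta$ members, and one point pierces $\cX\setminus\G$.

By \eqref{eq:X}, one more point pierces all of $\G$ except for a family $\cY$ of at most $\delta$ members. The left side of \eqref{eq:goal} is then at most $2+\lfloor\delta/2\rfloor\le\delta$.

\medskip\noindent\textbf{Case 3: $\delta\in\{1,2\}$.}
Since $h+h^2+h^3\le q-2$, Lemma~\ref{lem:branch} and \eqref{eq:X} give $\ex(\cX)\le\delta$. So one point pierces all of $\cX$ except for a family $\cY$ of at most $\delta$ members, and $1+\lfloor\delta/2\rfloor\le\delta$.

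\medskip\noindent\textbf{Case 4: $\delta=0$.}
As in Case 3 we get $\ex(\cX)=0$, so $\cX$ has a common point. We have $|\cS|=p-q+1$ and $|\cX|\ge q-1$. Any $q-1$ members of $\cX$, together with $\cS$, form $p$ sets, and some $q$ of these have a common point. At most one of the $q$ sets belongs to $\cS$. Hence the chosen $q-1$ members have a common point in $\bigcup\cS$, and Lemma~\ref{lem:absorb} gives $\tau(\F)\le|\cS|$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}

By Proposition~\ref{prop:exact}, it remains to verify reducibility with $\eps=1/(20h)$. In each subsection we fix $\cX$ and $m$ as in the definition: $q-2\le m\le p$, and every subfamily of $\cX$ of depth at most $q-2$ has at most $m$ members. The constants in the theorems allow us to assume that $q$ is large.

\subsection{The range $q\ge Cf$}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $u=\lfloor\eps q\rfloor$. Repeat $u$ times: remove from what is left of $\cX$ a pairwise disjoint subfamily of maximum size. The union $\cT$ of the removed families has depth at most $u$, so $|\cT|\le m$. Each of these families has at least $\nu(\cX\setminus\cT)$ members, so $\nu(\cX\setminus\cT)\le m/u$. Therefore $\tau(\cX\setminus\cT)\le fm/u\le\eps m$ when $C$ is large enough.
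\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Rectangles have Helly number $2$. Correa, Feuilloley, P\'erez-Lantero and Soto \cite{CFPS} proved that they satisfy $\tau=O\big(\nu(\log\log(\nu+4))^2\big)$. The $(p,q)$-property implies $\nu<p$, so Theorem~\ref{thm:general}(a) applies with $f=O((\log\log p)^2)$.
\end{proof}

\subsection{The range $q\ge C\log p$}

A \emph{fractional packing} of $\cX$ is a non-negative weight function $w$ on $\cX$ such that the members containing any one point have total weight at most $1$. We write $\tau^*(\G)$ for the least total weight of a finite weighted point set that gives weight at least $1$ to each member of $\G$.

\begin{lemma}\label{lem:LP}
For every integer $u\ge1$ there are a subfamily $\cT\subset\cX$ of depth at most $u$, and a fractional packing $w$ of $\cX$ with all weights at most $1/u$, such that $\tau^*(\cX\setminus\cT)\le W$, where $W$ is the total weight of $w$.
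\end{lemma}

\begin{proof}
Choose $w$ with maximum total weight among the fractional packings bounded by $1/u$. Let $\cT=\{A:w(A)=1/u\}$, so that $\dep(\cT)\le u$.

This is a finite linear program, with one point constraint for each cell of the Venn diagram of $\cX$. An optimal dual solution consists of numbers $y_x,z_A\ge0$ with
\[
\sum_{x\in A}y_x+z_A\ge1\quad(A\in\cX),\qquad\sum_xy_x+\frac1u\sum_Az_A=W.
\]
By complementary slackness, $z_A=0$ for $A\notin\cT$. So the weights $y_x$ show that $\tau^*(\cX\setminus\cT)\le W$.
\end{proof}

We use the following case of the theorem on relative approximations \cite{LLS,HS}. Consider a probability measure and a set system of bounded VC-dimension, and let $0<\eta\le\frac12$. Draw $n\ge C'\eta^{-1}\log\eta^{-1}$ independent samples, where $C'$ depends only on the VC-dimension. Then, with probability at least $0.9$, every set of measure at most $\eta$ contains at most $2\eta n$ samples.

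\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Apply Lemma~\ref{lem:LP} with $u=\lfloor\eps q\rfloor$. We claim that $W\le4m/u$. Since $m\ge u$, we may assume that $W\ge2$.

Put $W'=\min(W,p)$, and draw $n=\lceil uW'\rceil$ members of $\cX$ independently from the distribution $w/W$. Apply the quoted theorem to the dual set system with $\eta=1/W'$; this is allowed because $u\ge C'\log p$. With probability at least $0.9$, each point lies in at most $2n/W'\le3u\le q-2$ of the draws.

The expected number of pairs of equal draws is at most $\binom n2/(uW')\le n/2$. So with probability at least $\frac13$, at least $n/4$ distinct members are drawn. The two events can occur together, and hence $m\ge uW'/4$. Thus $W'\le4m/u<p$, so $W=W'$ and the claim follows.

The $\eps$-net theorem gives $\tau=O(\tau^*\log(\tau^*+2))$ in bounded VC-dimension. Hence $\tau(\cX\setminus\cT)=O\big(\frac mu\log p\big)$, with a constant depending on $v$. This is at most $\eps m$ when $C$ is large enough.
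\end{proof}

\subsection{Boxes with $q\ge(\log p)^{1-\frac1d+o(1)}$}

Below $q=\log p$, sampling alone no longer controls the depth. We first restrict attention to boxes that lie at one fixed level of a tree of high degree, in each of $d-1$ coordinates. Such level decompositions are classical for disjoint subfamilies \cite{AvKS,BDMR}, and sampling followed by deletions is used for geometric packing in \cite{EHR}. The gain here comes from taking the degree exponential in the permitted depth.

Here and in Section~\ref{sec:lower} we use Chernoff's bound in the following form. A sum of independent $\{0,1\}$-valued variables with mean at most $\mu$ is at least $r$ with probability at most $2^{-r}$, whenever $r\ge6\mu$.

\begin{lemma}\label{lem:round}
Let $u\ge1$ be an integer. Let $w$ be a fractional packing of a family $\cX$ of boxes in $\R^d$, with all weights at most $1/u$ and total weight $W$. Then $\cX$ has a subfamily of depth at most $3d\,2^du$ and size at least
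\[
\frac{uW}{2}\left(2+\frac{\log(1+W)}u\right)^{-(d-1)}.
\]
\end{lemma}

\begin{proof}
Put $b=2^u$, and fix a coordinate $i\le d-1$. Starting from $c_0=-\infty$, let $c_j$ be the least number $c$ such that the boxes whose $i$-th side lies in $(c_{j-1},c]$ have total weight more than $1$. Stop when there is no such number. This produces at most $W$ \emph{cuts} $c_1<c_2<\cdots$. They split the axis into open intervals, and the boxes whose $i$-th side lies in any one of these intervals have total weight at most $1$.

The \emph{rank} of $c_j$ is the largest $k$ such that $b^k$ divides $j$. The $i$-th rank of a box is the largest rank of a cut contained in its $i$-th side, or $-1$ if that side contains no cut. There are at most $K=2+\log(1+W)/u$ possible ranks in each coordinate. So some subfamily $\cX'$ of weight at least $W/K^{d-1}$ has the same ranks $k_1,\dots,k_{d-1}$ throughout.

The cuts of rank greater than $k_i$ split the $i$-th axis into open intervals. A product of such intervals, one for each $i\le d-1$, with the whole $d$-th axis is called a \emph{cell}. The cells are disjoint, and each box of $\cX'$ lies in one of them.

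To each $B\in\cX'$ we attach at most $b^{d-1}$ \emph{test families}, each of weight at most $1$.
\begin{itemize}
\item If some $k_i=-1$, the only test family consists of all the boxes of $\cX'$ in the cell of $B$.
\item Otherwise, the $i$-th side of the cell of $B$ contains fewer than $b$ cuts of rank $k_i$. Consider the points $(z_1,\dots,z_{d-1},\ell(B))$, where $z_i$ is one of these cuts and $\ell(B)$ is the lower endpoint of the $d$-th side of $B$. Each such point defines a test family, namely the boxes of $\cX'$ that contain it.
\end{itemize}

Sample each $B\in\cX'$ independently with probability $uw(B)\le1$. Discard a sampled box $B$ if one of its test families contains at least $6du$ other sampled boxes. Given that $B$ is sampled, this happens with probability at most $b^{d-1}2^{-6du}\le\frac12$. So for some outcome at least $uW/(2K^{d-1})$ boxes survive.

It remains to bound the depth of the survivors. Fix a point $x$. The survivors containing $x$ all lie in one cell. If some $k_i=-1$, there are at most $6du$ of them. Otherwise let $B$ be one of them with $\ell(B)$ as large as possible. The $d$-th side of each of them contains $\ell(B)$. For $i\le d-1$, the $i$-th side of each of them contains $x_i$ and a cut of rank $k_i$. It therefore contains the nearest such cut in the cell on the left of $x_i$, or the nearest one on the right. So these boxes are covered by $2^{d-1}$ test families of $B$, and there are at most $2^{d-1}\cdot6du$ of them.
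\end{proof}

We also need weak nets for boxes.

\begin{theorem}[Aronov, Ezra and Sharir \cite{AES} for $d\le3$; Ezra \cite{Ezra}]\label{thm:ezra}
For every finitely supported probability measure on $\R^d$ and every $0<\eta\le\frac14$, some set of $O(\eta^{-1}\log\log\eta^{-1})$ points meets all axis-parallel boxes of measure at least $\eta$.
\end{theorem}

In particular, families of boxes satisfy $\tau=O(\tau^*\log\log(\tau^*+4))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Boxes have Helly number $2$, so $\eps=\frac1{40}$. Apply Lemma~\ref{lem:LP} with $u=\lfloor\eps q/(3d\,2^d)\rfloor$. The subfamily given by Lemma~\ref{lem:round} has depth at most $q-2$, so it has at most $m$ members. That is,
\[
W\le\frac{2m}u\left(2+\frac{\log(1+W)}u\right)^{d-1}.
\]
Since $m\le p$, this implies $\log(1+W)=O(\log p)$. By Theorem~\ref{thm:ezra},
\[
\tau(\cX\setminus\cT)=O\left(\frac mu\Big(1+\frac{\log p}u\Big)^{d-1}\log\log p\right).
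\]
The assumption on $q$ makes both $u^d/(\log^{d-1}p\cdot\log\log p)$ and $u/\log\log p$ as large as we wish, by the choice of $C_d$. Hence $\tau(\cX\setminus\cT)\le\eps m$. Also $\dep(\cT)\le u\le\eps q$, and Proposition~\ref{prop:exact} completes the proof.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

We take a sparse random subfamily of a complete system of $s$-adic boxes of equal volume, and analyze it with containers. This construction and strategy are due to Tomon \cite{Tom}, who treated pairwise disjoint subfamilies. What we add is a container lemma for subfamilies of depth $t$.

Fix $d\ge3$ and a large integer $k$, and put
\[
s=k^{3d+3},\qquad N=s^k,\qquad\rho=k^{-d},\qquad\sigma=k^{-d-3}.
\]
We work in the grid $\Omega=\{0,\dots,N-1\}^d$, with the uniform probability measure. For $0\le j\le k$, split $\{0,\dots,N-1\}$ into $s^j$ intervals of equal length, called the intervals of \emph{level} $j$. They form an $s$-ary tree.

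A \emph{type} is a vector $a$ of $d$ positive integers with sum $k$. There are $T=\binom{k-1}{d-1}\le k^{d-1}$ types. A \emph{block} of type $a$ is a product of intervals of levels $a_1,\dots,a_d$. The $N$ blocks of each type partition $\Omega$, so a family of blocks of depth at most $t$ has at most $tN$ members.

The convex hulls of blocks are compact boxes, and they have a common point exactly when the blocks do. So we may work with the blocks themselves.

\subsection{Containers for shallow families}

The containers are defined from a small random sample, as in the simple container method of Saxton and Thomason \cite{ST}.

\begin{lemma}\label{lem:cont}
Let $1\le t\le k$, with $k$ large. There is a collection of at most $e^{\rho N}$ families of blocks, called containers, with the following properties. Each container has at most $2t^{d-1}N$ members. For every family $\G$ of blocks of depth at most $t$, some container includes all but at most $\rho N$ members of $\G$.
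\end{lemma}

\begin{proof}
Let $\cR$ be a family of blocks of depth at most $t$. We define its container $\cC(\cR)$.

Consider a grid line parallel to the $i$-th axis. A block of type $a$ that meets the line cuts out an interval of level $a_i$. Call an interval on the line \emph{marked} if it is cut out by a member of $\cR$. Let $\varphi(I)$ be the largest number of marked intervals that are properly contained in $I$ and share a point. Call $I$ a \emph{drop} if $\varphi(I)<\varphi(P)$, where $P$ is the parent of $I$. The function $\varphi$ is non-negative, is at most $t$ at the root, and does not increase down the tree. So each point of the line lies in at most $t$ drops.

A point $x$ of a block $B$ is \emph{$i$-good} for $B$ if $B$ cuts out a drop on the line through $x$ parallel to the $i$-th axis. It is \emph{good} for $B$ if it is $i$-good for all $i\le d-1$. Let $\cC(\cR)$ consist of the blocks for which at least half of the points are good.

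Fix $x$, and consider the blocks for which $x$ is good. Each of $a_1,\dots,a_{d-1}$ takes at most $t$ values among their types, and these numbers determine the block through $x$. So $x$ is good for at most $t^{d-1}$ blocks. Each block has measure $1/N$, and therefore $|\cC(\cR)|\le2t^{d-1}N$.

Now let $\G$ have depth at most $t$, and put each of its members into $\cR$ independently with probability $\sigma$. Fix a line parallel to the $i$-th axis, and an interval $P$ of level $j-1$ on it. Condition on the choices for all blocks whose type has $a_i>j$. This determines $\varphi$ on the children of $P$.

Suppose that exactly $n$ children both maximize $\varphi$ among the children of $P$ and are cut out by members of $\G$. These children are marked independently, each with probability at least $\sigma$. If one of them is marked, then every child of $P$ is a drop. In any case, a child that does not maximize $\varphi$ is a drop. So the expected number of children that are cut out by members of $\G$ and are not drops is at most $n(1-\sigma)^n\le1/\sigma$.

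The interval $P$ has $s$ children. Hence, for a fixed type $a$ and a fixed $i$, the points whose block of type $a$ belongs to $\G$, but which are not $i$-good for that block, have expected measure at most $1/(\sigma s)$. In each member of $\G\setminus\cC(\cR)$, the points that are not good have measure more than $1/(2N)$. Summing over types and coordinates gives
\[
\mathbb E\,|\G\setminus\cC(\cR)|\le\frac{2dTN}{\sigma s}.
\]
Also $\mathbb E|\cR|\le\sigma kN$. By Markov's inequality, some outcome satisfies
\[
|\cR|\le3\sigma kN\qquad\text{and}\qquad|\G\setminus\cC(\cR)|\le\frac{6dTN}{\sigma s}\le6d\,k^{-d-1}N\le\rho N.
\]
Finally, the number of families $\cR$ with at most $3\sigma kN$ members is at most
\[
\Big(\frac{eT}{3\sigma k}\Big)^{3\sigma kN}\le\exp\big(3(2d+1)k^{-d-2}N\ln k\big)\le e^{\rho N}.\qedhere
\]
\end{proof}

\subsection{The random family}

\begin{proposition}\label{prop:random}
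There is $\gamma=\gamma(d)>0$ such that, for all large $k$ and all $1\le t\le k$, some family $\F_0$ of blocks has the following properties. Each subfamily of depth at most $t$ has at most $13t^{d-1}\rho N$ members, and $\tau(\F_0)\ge\gamma k^{d-2}\rho N$.
\end{proposition}

\begin{proof}
Put each block into $\F_0$ independently with probability $\rho$. We show that both properties hold with probability tending to $1$ as $k\to\infty$.

By Chernoff's bound, a fixed container includes at least $12t^{d-1}\rho N$ members of $\F_0$ with probability at most $2^{-12\rho N}$. A union bound over the at most $e^{\rho N}$ containers of Lemma~\ref{lem:cont} gives the first property.

Let $D=(3d+3)dk+1$. A given point lies in $T$ blocks, so it lies in at least $D$ members of $\F_0$ with probability at most $(\rho T)^D\le k^{-D}$. There are $k^{D-1}$ points, so $\dep(\F_0)<D$ with probability at least $1-1/k$. Also $|\F_0|\ge\rho TN/2$ with probability tending to $1$. Then
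\[
\tau(\F_0)\ge\frac{\rho TN}{2D}\ge\gamma k^{d-2}\rho N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $q\ge2$, a small value of $c_d$ forces $p$ to be large. Put
\[
k=\left\lfloor\frac{\log p}{(6d+6)\log\log p}\right\rfloor,\qquad t=q-1,\qquad m=13t^{d-1}\rho N.
\]
For small $c_d$ we have $t\le k$ and $26t^{d-1}\le\gamma k^{d-2}$. So the family of Proposition~\ref{prop:random} has $\tau(\F_0)\ge2m$. Moreover $N\le\sqrt p$, and hence $m\le13\sqrt p\le p/4$.

Let $\F$ consist of $r=\lfloor(p-1)/m\rfloor$ translates of $\F_0$, placed far apart. Every subfamily of $\F$ of depth less than $q$ has at most $rm<p$ members. On the other hand,
\[
|\F|\ge\tau(\F)\ge2rm\ge2(p-1-m)\ge p.
\]
So $\F$ has the $(p,q)$-property and $\tau(\F)\ge p$.
\end{proof}

\section{Discussion}\label{sec:disc}

For $d\ge3$, the exponent of $\log p$ in the threshold for boxes lies between $1-\frac1{d-1}$ and $1-\frac1d$. The lower exponent in dimension $d+1$ equals the upper exponent in dimension $d$. Closing this gap remains open. Our proof of Theorem~\ref{thm:main}(b) would reach the lower exponent if the power $d-1$ in Lemma~\ref{lem:round} could be replaced by $d-2$, even at the cost of a factor $(\log\log(W+4))^{O(1)}$.

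For rectangles, the exact theorem holds for some fixed $q$ and all $p\ge q$ if and only if $\tau=O(\nu)$, as conjectured by Gy\'arf\'as and Lehel \cite{GL}. One direction is Theorem~\ref{thm:general}(a). For the other, Asplund and Gr\"unbaum \cite{AG} showed that a family of rectangles of depth less than $q$ splits into $O(q^2)$ pairwise disjoint subfamilies. So any family $\F$ either has $O(q^2\nu(\F))$ members, or has the $(p,q)$-property for some $p=O(q^2\nu(\F))$. In both cases the exact theorem gives $\tau(\F)=O(q^2\nu(\F))$.

Finally, the bound in Theorem~\ref{thm:general}(b) is optimal up to the constant. Pach and Tardos \cite{PT} constructed, for every small $\eta>0$, a finite set $P\subset\R^4$ on which every $\eta$-net for axis-parallel boxes has $\Omega(\eta^{-1}\log\eta^{-1})$ points. Take $\eta=q/p$, and let $\F$ consist of the traces of boxes on $P$ that have at least $\eta|P|$ points. This family has bounded VC-dimension, and its Helly number is at most $8$ by a theorem of Halman \cite{Hal}. By averaging, any $p$ members include $q$ with a common point. If $q\le c\log p$ for a small constant $c$, then $\tau(\F)=\Omega\big(\frac pq\log\frac pq\big)$ is at least $p$. So for traces of boxes on finite sets in $\R^d$, $d\ge4$, the threshold of the exact $(p,q)$-theorem is $\Theta(\log p)$.

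\end{document}
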